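\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\w}{\mathrm{w}}

\begin{document}
\title[The Weil representation under a torus]{On the decomposition of the
finite Weil representation under a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Hadani derived a canonical eigenbasis of the discrete Fourier
transform from the following theorem. Under a maximal torus of
$SL_2(\FF_q)$, $q$ odd, the Weil representation contains every character
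once, except that the quadratic character occurs twice or not at all. We
prove this by one count of orbits and one determinant. Split and non-split
tori are treated together, and no trace, Gauss sum or formula for a Weil
operator is used. The ideas are known: the proof is a pared-down form of an
argument going back to Hall and Higman.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. The discrete Fourier transform (DFT) is the unitary
operator on $\CC(\FF_p)$ given by
\begin{equation*}
F[f](y)=\frac{1}{\sqrt p}\sum_{x\in\FF_p}e^{\frac{2\pi i}{p}xy}f(x).
\end{equation*}
Its fourth power is the identity, so its eigenspaces are large, and some extra
structure is needed to single out eigenvectors. Gr\"unbaum \cite{Gr} used a
commuting tridiagonal operator. Gurevich and Hadani \cite{GH} used a commuting
group, namely a maximal torus of $SL_2(\FF_p)$ acting through the Weil
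representation $\rho$. Their main theorem \cite[Theorem 3.2]{GH} gives the
multiplicity of every character of a maximal torus in $\rho$.

Two routes to these multiplicities are known. The first evaluates the
character of $\rho$, signs included, and then sums it over the torus. This is
the route of \cite{GH}, and the character values go back to G\'erardin
\cite{Ge}.

The second route studies the action by conjugation on operators. It originates
with Hall and Higman \cite{HH} and leads to a general theorem on cyclic groups
acting on extraspecial groups; see \cite[Satz V.17.13]{Hu},
\cite[\S2]{BG} and \cite[\S2.2]{BH}. For the Weil representation it appears in
Howe \cite{Ho} and Prasad \cite{P}. Kurlberg \cite[\S3.1]{K}, Zhu \cite{Z},
and Bondarenko and Mitin \cite[\S3.2]{BM} proved that a non-split torus has
simple spectrum by summing the squares of the multiplicities.

\subsection{Main results of this paper}

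We give a short proof of the whole theorem along the second route
(Theorem \ref{dec_thm}). It covers both types of torus and all odd prime
powers $q$, including $q=3$, and it identifies the exceptional character. As
an application, we recover the canonical eigenbasis of the DFT. The
eigenvalues come out as $1,i,i^2,\dots,i^{p-1}$, with no separation into
congruence classes of $p$ (Theorem \ref{DFT_thm}).

\subsection{The count}

A maximal torus $T$ has order $q-\varepsilon$, with $\varepsilon=1$ if it is
split and $\varepsilon=-1$ if it is not. Let $m_\chi$ be the multiplicity of a
character $\chi$ of $T$. The operators commuting with $\rho(T)$ form a space
of dimension $\sum m_\chi^2$. This space has a basis indexed by the orbits of
$T$ on the plane $\FF_q^2$, and there are $q+\varepsilon+1$ orbits. It follows
that
\begin{equation*}
\sum_\chi (m_\chi-1)^2=1.
\end{equation*}
So exactly one character has multiplicity different from $1$.

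\subsection{The determinant}

The product of all characters of $T$ is the quadratic character, whereas
$\det\rho$ is trivial on $T$. Only the exceptional character can account for
the difference, so it is the quadratic one.

\subsection{Remarks}

\subsubsection{Credit}

The formula for $\sum m_\chi^2$ as a number of orbits is in \cite[\S8]{P}.
The closest earlier proof is that of \cite{BM}, whose non-split case is
exactly the count above. Normalizing by the determinant is standard in the
theory of coprime actions, and \cite[\S2.2]{BH} states a general result that
includes the identification of the exceptional character. We claim no new
principle. In particular, for the partial statement that a non-split torus has
simple spectrum, we do not improve on \cite{BM}.

\subsubsection{What is simpler}

The gain concerns the complete theorem, and it comes from omitting steps.

\begin{itemize}
\item The proof in \cite{GH} needs a kernel formula for $\rho(g)$, which is
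imported from another paper. It also needs a computation with the Cayley
transform for each type of torus. We need neither.

\item The textbook proof of the general theorem \cite[\S2]{BG} computes every
eigenspace of the conjugation action. It then analyses the sequence of
multiplicities against all its cyclic shifts. We compute only the invariants,
and need no lemma on sequences.

\item The arguments cited from \cite{K,Z} first compute absolute values of
traces, and they cover only non-split tori. In \cite{BM} the split torus is
handled separately, on odd functions, by conjugating it into an explicit
model. None of these three identifies the exceptional character. Here one
identity covers both types, and one further line identifies that character.
\end{itemize}

\subsection{Structure of the paper}

Section \ref{weil_sec} defines the Weil representation and records the two
facts about it that we use. Section \ref{tori_sec} states the main theorem,
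and Section \ref{diag_sec} applies it to the DFT. All proofs are in Appendix
\ref{proofs_app}. The proof of the main theorem consists of \ref{basis_pf},
\ref{det_pf} and \ref{dec_pf}.

\section{The Weil representation\label{weil_sec}}

\subsection{The Heisenberg operators}

Let $q$ be a power of an odd prime $p$, and let $\psi$ be a non-trivial
additive character of $\FF_q$. Put $V=\FF_q^2$, with the form
$\omega((a,b),(a',b'))=ab'-ba'$. The group $Sp=SL_2(\FF_q)$ acts on $V$ and
preserves $\omega$. On the $q$-dimensional Hilbert space $\HH=\CC(\FF_q)$
define unitary operators
\begin{equation*}
\pi(a,b)[f](x)=\psi\left(bx+\tfrac12ab\right)f(x+a),\qquad (a,b)\in V.
\end{equation*}
Substitution gives
\begin{equation}
\pi(u)\pi(v)=\psi\left(\tfrac12\omega(u,v)\right)\pi(u+v).  \label{mult_eq}
\end{equation}
Thus $(v,z)\mapsto\psi(z)\pi(v)$ is the Heisenberg representation, in the
realization used in \cite{GH}. The first fact we need is classical.

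\begin{lemma}
\label{basis_lemma}The operators $\pi(v)$, $v\in V$, form a basis of
$\End(\HH)$.
\end{lemma}

This is proved in \ref{basis_pf}.

\subsection{The Weil operators}

By a \textit{Weil representation} \cite{W} we mean a homomorphism
$\rho:Sp\rightarrow GL(\HH)$ such that
\begin{equation}
\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv),\qquad g\in Sp,\ v\in V.  \label{egorov_eq}
\end{equation}

\begin{proposition}
\label{exist_prop}Weil representations exist, and they are unitary.
\end{proposition}

This is presupposed in the statement of the main theorem and plays no part in
its proof. A known short argument is recalled in \ref{exist_pf}. We fix any
Weil representation $\rho$. There is only one unless $q=3$, but we do not use
uniqueness. The second fact we need is the following.

\begin{lemma}
\label{det_lemma}If the order of $g\in Sp$ is prime to $p$, then
$\det\rho(g)=1$.
\end{lemma}

This is proved in \ref{det_pf}.

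\section{Tori in the Weil representation\label{tori_sec}}

\subsection{Tori}

A maximal torus $T\subset Sp$ is of one of two types.

\begin{itemize}
\item \textit{Split}: in some basis of $V$, it consists of the matrices
$\mathrm{diag}(a,a^{-1})$ with $a\in\FF_q^\times$. We put $\varepsilon=1$.

\item \textit{Non-split}: under some $\FF_q$-linear identification of $V$ with
$\FF_{q^2}$, it consists of the multiplications by elements $a$ with
$a^{q+1}=1$. We put $\varepsilon=-1$.
\end{itemize}

In either description one sees that
\begin{equation}
T\text{ is cyclic of order }q-\varepsilon\text{ and acts freely on }
V\smallsetminus\{0\}.  \label{torus_eq}
\end{equation}
Since $q-\varepsilon$ is even, the character group $T^\vee$ has exactly one
element $\sigma_T$ of order two.

\subsection{Decomposition under a maximal torus}

As $T$ is finite and abelian, $\HH=\bigoplus_{\chi\in T^\vee}\HH_\chi$, where
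$\HH_\chi$ is the subspace on which $T$ acts by $\chi$.

\begin{theorem}[{\cite[Theorem 3.2]{GH}}]
\label{dec_thm}For every maximal torus $T\subset Sp$,
\begin{equation*}
\dim\HH_\chi=
\begin{cases}
1, & \chi\neq\sigma_T,\\
1+\varepsilon, & \chi=\sigma_T.
\end{cases}
\end{equation*}
That is, $\sigma_T$ occurs twice if $T$ is split and does not occur if $T$ is
non-split.
\end{theorem}

The proof is in \ref{dec_pf}. The result can be restated without reference to
the type of $T$.

\begin{corollary}
\label{weights_cor}Let $\theta$ generate $T^\vee$, and put $h=\frac{q-1}{2}$.
Then
\begin{equation*}
\rho|_T\simeq\theta^{-h}\oplus\theta^{-h+1}\oplus\dots\oplus\theta^{h}.
\end{equation*}
\end{corollary}

See \ref{weights_pf}.

\begin{remark}
The character of the regular representation vanishes away from the identity.
Hence Theorem \ref{dec_thm} gives $Tr\,\rho(g)=\varepsilon\sigma_T(g)$ for
$1\neq g\in T$. In \cite{GH} these values are the input to the proof; here
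they are a consequence.
\end{remark}

\section{Diagonalization of the DFT\label{diag_sec}}

In this section $q=p$, $\psi(z)=e^{\frac{2\pi i}{p}z}$ and $h=\frac{p-1}{2}$.

\subsection{The torus of the DFT}

Let $T_\w$ be the centralizer in $Sp$ of
\begin{equation*}
\w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation*}
If $p\equiv1\pmod4$, then $\w$ has two distinct eigenvalues in $\FF_p$, so
$T_\w$ is a split torus. If $p\equiv3\pmod4$, then the matrices commuting with
$\w$ form the field $\FF_p[\w]\simeq\FF_{p^2}$. On this field the determinant
is the norm, so $T_\w$ is a non-split torus.

A generator $\theta$ of $T_\w^\vee$ is injective, and $\w$ has order four.
After replacing $\theta$ by its inverse if necessary, we may therefore assume
that $\theta(\w)=i$.

\subsection{Eigenvectors and eigenvalues}

\begin{theorem}
\label{DFT_thm}The space $\HH$ has an orthonormal basis
$\phi_0,\dots,\phi_{p-1}$ such that
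\begin{equation*}
\rho(g)\phi_k=\theta(g)^{k-h}\phi_k\quad(g\in T_\w),\qquad F\phi_k=i^k\phi_k.
\end{equation*}
These conditions determine each $\phi_k$ up to a scalar, with one exception:
if $p\equiv1\pmod4$, then for $\phi_0$ and $\phi_{p-1}$ they determine only
the plane that these two vectors span.
\end{theorem}

The proof is in \ref{DFT_pf}. This is the canonical basis of \cite{GH}. The
multiplicity of $i^r$ as an eigenvalue of $F$ is the number of
$k\in\{0,\dots,p-1\}$ with $k\equiv r\pmod4$, in agreement with the classical
answer \cite{AT}.

\appendix

\section{Proofs\label{proofs_app}}

\subsection{Proof of Lemma \ref{basis_lemma}\label{basis_pf}}

The matrix of $\pi(a,b)$ is supported on the diagonal
$\{(x,x+a):x\in\FF_q\}$, where it is a non-zero multiple of the function
$x\mapsto\psi(bx)$. As $b$ varies, these functions are the characters of
$\FF_q$, so they form a basis of the functions on that diagonal. As $a$
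varies, the diagonals partition the entries of the matrix. \qed

\subsection{Proof of Proposition \ref{exist_prop}\label{exist_pf}}

The normalization used here is due to Adler and Ramanan \cite[Appendix I]{AR}
and appears also in \cite{CMS}; see \cite[Remark 6.6]{DP}.

By Lemma \ref{basis_lemma} and (\ref{mult_eq}), the map $\pi(v)\mapsto\pi(gv)$
extends to an automorphism of the algebra $\End(\HH)$. Every such automorphism
is conjugation by an operator $A_g$, which is unique up to a scalar. The
operator $A_g$ commutes with $R=\frac1q\sum_v\pi(v)$, and summing over $b$
shows that $R[f](x)=f(-x)$. So $A_g$ preserves the spaces $\HH^\pm$ of even
and odd functions, whose dimensions are $\frac{q\pm1}{2}$.

For invertible $A$ preserving both spaces, put
$d(A)=\det(A|_{\HH^+})/\det(A|_{\HH^-})$. Then $d$ is multiplicative, and
$d(cA)=c\,d(A)$ for scalars $c$. Let $\rho(g)$ be the unique multiple of $A_g$
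with $d=1$. The operators $\rho(g)\rho(g')$ and $\rho(gg')$ are proportional
and both have $d=1$, so they are equal.

Finally, for any Weil representation, (\ref{egorov_eq}) and its adjoint show
that $\rho(g)^*\rho(g)$ commutes with all $\pi(v)$. It is therefore a positive
scalar, and this scalar is $1$ because $\rho(g)$ has finite order. \qed

\subsection{Proof of Lemma \ref{det_lemma}\label{det_pf}}

The group $SL_2(\FF_q)$ is generated by elementary matrices, and these have
order $p$. Hence the homomorphism $\det\circ\rho$ takes its values in the
$p$-th roots of unity, and it is trivial on elements of order prime to $p$.
\qed

\subsection{Proof of Theorem \ref{dec_thm}\label{dec_pf}}

Put $m_\chi=\dim\HH_\chi$. An operator commutes with $\rho(T)$ exactly when it
preserves every $\HH_\chi$, so such operators form a space of dimension
$\sum m_\chi^2$. On the other hand, by Lemma \ref{basis_lemma} and
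(\ref{egorov_eq}), they are the sums $\sum_vc(v)\pi(v)$ with $c$ constant on
the orbits of $T$ in $V$. By (\ref{torus_eq}), the number of orbits is
$1+\frac{q^2-1}{q-\varepsilon}=q+\varepsilon+1$. Summing over $\chi\in T^\vee$,
we therefore have
\begin{equation*}
\sum m_\chi^2=q+\varepsilon+1,\qquad\sum m_\chi=q,\qquad\sum1=q-\varepsilon,
\end{equation*}
and so
\begin{equation*}
\sum(m_\chi-1)^2=1,\qquad\sum(m_\chi-1)=\varepsilon.
\end{equation*}
Thus $m_\chi=1$ for all $\chi$ except a single character $\chi_0$, and
$m_{\chi_0}=1+\varepsilon$.

The order of $T$ is prime to $p$, so Lemma \ref{det_lemma} gives
\begin{equation*}
1=\det\rho|_T=\prod_\chi\chi^{m_\chi}=\chi_0^{\varepsilon}\prod_\chi\chi
=\chi_0^{\varepsilon}\,\sigma_T.
\end{equation*}
In the last step, each character other than $1$ and $\sigma_T$ cancels against
its inverse. Hence $\chi_0=\sigma_T$. \qed

\subsection{Proof of Corollary \ref{weights_cor}\label{weights_pf}}

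We have $\sigma_T=\theta^{(q-\varepsilon)/2}$. Modulo $q-1$, the integers
$-h,\dots,h$ meet the class of $\frac{q-1}{2}$ twice and every other class
once. Modulo $q+1$, they miss the class of $\frac{q+1}{2}$ and meet every
other class once. Now apply Theorem \ref{dec_thm}. \qed

\subsection{Proof of Theorem \ref{DFT_thm}\label{DFT_pf}}

By Corollary \ref{weights_cor} and the unitarity of $\rho$, there is an
orthonormal basis with $\rho(g)\phi_k=\theta(g)^{k-h}\phi_k$. The uniqueness
statement is Theorem \ref{dec_thm}. Since $\rho(\w)\phi_k=i^{k-h}\phi_k$, it
remains to show that
\begin{equation}
F=i^h\rho(\w).  \label{F_eq}
\end{equation}
This is \cite[Theorem 5.1]{GH}. For completeness we give the argument, which
is the one found there.

From the definitions, $F\pi(a,0)=\pi(0,-a)F$ and $F\pi(0,b)=\pi(b,0)F$. By
(\ref{mult_eq}), it follows that $F\pi(v)F^{-1}=\pi(\w v)$ for all $v$. Hence
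$\rho(\w)^{-1}F$ commutes with all $\pi(v)$, and $F=C\rho(\w)$ for a scalar
$C$. Taking fourth powers gives $C^4=1$, and Lemma \ref{det_lemma} gives
$C^p=\det F$.

Put $\zeta=e^{\frac{2\pi i}{p}}$, and index the rows and columns of
$\sqrt p\,F=(\zeta^{xy})$ by the integers $-h,\dots,h$. Removing the factor
$\zeta^{-hx}$ from row $x$ leaves a Vandermonde matrix, and the product of the
removed factors is $1$. Therefore
\begin{equation*}
\det(\sqrt p\,F)=\prod_{x<y}(\zeta^y-\zeta^x)
=\prod_{x<y}e^{\frac{\pi i}{p}(x+y)}\cdot2i\sin\frac{\pi(y-x)}{p}.
\end{equation*}
There are $ph$ factors, all the sines are positive, and $\sum_{x<y}(x+y)=0$.
As $F$ is unitary, we get $\det F=i^{ph}$. Raising to the odd power $p$ is
injective on fourth roots of unity, so $C=i^h$. This proves (\ref{F_eq}). \qed

\end{document}
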